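# Convergence and divergence of turning point expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a simple turning point, the solutions of $w''=\{u^2f(z)+g(z)\}w$ have classical expansions for large $u$ in terms of Airy functions. For every equation with analytic coefficients we find the exact rate of growth of the terms, and we prove upper and lower error bounds with this rate. The rate is fixed by the distance, in the Liouville–Green variable, to the nearest point where the solutions fail to be meromorphic. For algebraic $f$ and $g$ we settle the question of convergence: the expansions converge precisely when the equation has a solution in finite terms by shifted Airy functions. We also show that, for any algebraic comparison equation with a genuine transition point, the expansion diverges factorially at every point unless the Liouville transformation is algebraic.

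## 1. Introduction

The subject of this paper is the accuracy that turning point expansions can ultimately reach, and the question whether they ever converge. We consider

$$d^2w/dz^2=\{u^2f(z)+g(z)\}w \tag{1.1}$$

for large real or complex $u$. The functions $f$ and $g$ do not depend on $u$ and are analytic at a simple zero $z_0$ of $f$. The Liouville transformation

$$\xi=\tfrac23\zeta^{3/2}=\int_{z_0}^z f^{1/2}(t)\,dt,\qquad W=\zeta^{-1/4}f^{1/4}w \tag{1.2}$$

takes (1.1) into

$$d^2W/d\zeta^2=\{u^2\zeta+\psi(\zeta)\}W, \tag{1.3}$$

where $\psi$ is analytic at $\zeta=0$ and is given by

$$\psi=\frac{5}{16\zeta^2}+\zeta\Phi,\qquad \Phi=\frac{4ff''-5f'^2}{16f^3}+\frac gf. \tag{1.4}$$

Let $v$ be any solution of $v''=u^2\zeta v$, for instance $\mathrm{Ai}(u^{2/3}\zeta)$. Olver's expansion [18, Chap. 11] is

$$W\sim v\sum_{s=0}^\infty\frac{A_s(\zeta)}{u^{2s}}+\frac{v'}{u^2}\sum_{s=0}^\infty\frac{B_s(\zeta)}{u^{2s}}, \tag{1.5}$$

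in which $A_0=1$ and

$$2\zeta B_s'+B_s=\psi A_s-A_s'',\qquad 2A_{s+1}'=\psi B_s-B_s''. \tag{1.6}$$

The coefficients are required to be analytic at $\zeta=0$. This leaves one free integration constant in each $A_s$ with $s\ge1$.

Olver bounded the error of (1.5) after any fixed number of terms, and Boyd [5] bounded the errors in the two slowly varying coefficient functions separately. Dunster, Gil and Segura recast these functions in exponential form [11] and obtained bounds for them which are readily computed [12, 13]. All of these are upper bounds. They do not tell us how small the error can be made by taking more terms, or whether it tends to zero.

Our answers depend on the following notion. An equation of the form (1.1) is *transparent* at a point if $f$ is holomorphic there, and $g$ and all solutions are meromorphic there for every complex $u$. A pole of $g$ with this property is called *apparent*; such poles occur in the theory of Darboux transformations [9]. Let $\rho\in(0,\infty]$ be the supremum of those $r$ for which $\psi$ continues meromorphically to the disc $|\xi|\le r$ of the $\zeta$ plane, with (1.3) transparent throughout.

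Our first result, Theorem 3.4, makes no assumption on the singularities of $\psi$. Suppose that $0<r<\rho$ and that $\psi$ has no pole in $|\xi|\le r$. With the integration constants that preserve Wronskians,

$$\limsup_{s\to\infty}\Big\{\frac1{(2s)!}\max_{|\xi|\le r}|B_s(\zeta)|\Big\}^{1/(2s)}=\frac1{2(\rho-r)}. \tag{1.7}$$

For every $\sigma<2(\rho-r)$ the error after $n$ terms is $O\{(2n)!/(\sigma|u|)^{2n}\}$, uniformly in $n$ and $\arg u$. For $\sigma>2(\rho-r)$ such a bound is false, whatever exact solutions and integration constants are used.

Our second result, Theorem 4.3, applies to any comparison equation. Suppose that it and (1.1) have algebraic coefficients, and that one of them has a genuine transition point. If the Liouville transformation between them is transcendental, the expansion diverges factorially at every point.

Our third result, Theorem 4.4, decides when (1.5) converges for algebraic $f$ and $g$. This happens if and only if $\psi$ is a rational function which is $O(\zeta)$ at infinity and has only apparent poles. In that case the equation can be solved in finite terms.

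That late terms should be governed by the nearest singularity is Dingle's principle [6]. For uniform expansions of integrals it was developed in [3, 17]. For differential equations, factorial upper estimates near a turning point go back at least to [1], and summability under global hypotheses is treated in [10, 15]; see [16] for the Liouville–Green case. Examples of convergent Liouville–Green series are given in [2, 4]. We know of no earlier lower bound valid for a general equation, nor of a criterion for the convergence of (1.5).

Our lower bounds come from an inverse problem: we rebuild the equation from its expansion at a single point. The idea of doing this by a linear flow on a Grassmannian is that of Sato and of Segal and Wilson [20]. Domrin [7, 8] extended it to divergent data. He showed, for the linear problems of soliton theory, that formal scattering data of Gevrey order less than one force the potential to be meromorphic in the plane. Theorem 2.3 below is a counterpart with a sharp finite radius and an arbitrary comparison equation, which may have turning points. Our upper bounds use the Cauchy–Heine method of Ramis and Sibuya [21].

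The continuation theorem is proved in section 2, and the two-sided error bounds in section 3. Section 4 deals with algebraic coefficients, and section 5 with Bessel functions and other examples. Two elementary estimates are proved in Appendix A.

## 2. Formal reductions and analytic continuation

Write $\lambda=u^2$ and consider the pair

$$v''=(\lambda f_0+g_0)v,\qquad W''=(\lambda f_0+g_0+\psi)W, \tag{2.1}$$

where $f_0\not\equiv0$, $g_0$ and $\psi$ are holomorphic near a point $\zeta_1$. We call these the *comparison equation* and the *given equation*. Paths are piecewise smooth, and their *length* always means $\int|f_0|^{1/2}|d\zeta|$. An equation is transparent along a path if its coefficients continue along the path and it is transparent at each point. The letter $C$ denotes constants that do not depend on $u$, on $\zeta$, or on the indices of coefficients.

The function $W=Av+\lambda^{-1}Bv'$ solves the given equation for every $v$ if and only if

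$$A''+(f_0'+\lambda^{-1}g_0')B+2(f_0+\lambda^{-1}g_0)B'=\psi A,\qquad 2\lambda A'+B''=\psi B. \tag{2.2}$$

Then $(W,W')^T=G\,(v,v')^T$, where

$$G=\begin{pmatrix}A&\lambda^{-1}B\\ A'+(f_0+\lambda^{-1}g_0)B&A+\lambda^{-1}B'\end{pmatrix}. \tag{2.3}$$

In matrix form (2.2) reads

$$G'=MG-GM_0,\qquad M_0=N+\lambda f_0E,\qquad M=M_0+\psi E, \tag{2.4}$$

with $N=\begin{pmatrix}0&1\\ g_0&0\end{pmatrix}$ and $E=\begin{pmatrix}0&0\\1&0\end{pmatrix}$.

A *formal reduction* is a formal solution $G=\sum_{s\ge0}G_s\lambda^{-s}$ of (2.4) whose coefficients are holomorphic in a common neighbourhood of $\zeta_1$, with $G_0=I+\beta E$ for some function $\beta$. Formal reductions correspond, through (2.3), to formal solutions of (2.2) with $A_0=1$. The inverse of a formal reduction is a formal reduction with the two equations interchanged. Setting $G_s=0$ for $s<0$, we have

$$G_s'=(N+\psi E)G_s-G_sN+f_0(EG_{s+1}-G_{s+1}E)\qquad(s\in\mathbb Z). \tag{2.5}$$

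We define $R(\zeta)\in[0,\infty]$ by

$$\frac1{2R(\zeta)}=\limsup_{s\to\infty}\Big\{\frac{\|G_s(\zeta)\|}{(2s)!}\Big\}^{1/(2s)}, \tag{2.6}$$

and say that $G$ *diverges factorially* at $\zeta$ if $R(\zeta)<\infty$.

We shall often use the following *uniqueness principle*. Suppose that in a countable system of differential equations each derivative is a polynomial, with holomorphic coefficients, in finitely many of the unknowns. Then there is at most one holomorphic solution with given initial values, since the system determines all Taylor coefficients.

Let $V(\zeta,\lambda)=\sum_{k\ge0}V_k\lambda^k$ be the solution of $V'=M_0V$ with $V(\zeta_1,\lambda)=I$, and write $V^{-1}=\sum_{k\ge0}\tilde V_k\lambda^k$. Coefficients with negative index are zero.

**Lemma 2.1.** (a) *If the coefficients of a formal matrix series with invertible leading term are $O\{(2s)!\sigma^{-2s}\}$, so are those of its inverse.*

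(b) *If $\zeta$ is reached from $\zeta_1$ by a path of length less than $\ell$, along which $f_0$ and $g_0$ are holomorphic, then locally uniformly in $\zeta$*

$$\|V^{\pm1}\|\le Ce^{\ell|u|},\qquad \|V_k\|+\|\tilde V_k\|\le C\ell^{2k}/(2k)!. \tag{2.7}$$

The proof is in Appendix A.

Next put $\hat G=G_0^{-1}G=I+O(\lambda^{-1})$, and define matrices $K_{ij}(\zeta)$ by

$$\hat G(\lambda)^{-1}\hat G(\mu)=I+(\lambda-\mu)\sum_{i,j\ge0}K_{ij}\lambda^{-i-1}\mu^{-j-1}.$$

Explicitly,

$$K_{ij}=\sum_{k=0}^i(\hat G^{-1})_{i-k}\hat G_{k+j+1},\qquad K_{0j}=\hat G_{j+1},\qquad K_{i0}=-(\hat G^{-1})_{i+1}. \tag{2.8}$$

**Lemma 2.2.** *The $K_{ij}$ satisfy a system which does not contain $\psi$, namely*

$$K_{ij}'=NK_{ij}-K_{ij}N+f_0\{EK_{i+1,j}-K_{i,j+1}E+K_{i0}EK_{0j}\}. \tag{2.9}$$

*Moreover*

$$\beta=f_0(K_{00})_{12},\qquad \psi=\beta'+\beta^2+f_0\{(K_{00})_{22}-(K_{00})_{11}\}. \tag{2.10}$$

*Proof.* Since $G_0$ commutes with $E$, we have $\hat G'=(\hat N+\lambda f_0E)\hat G-\hat GM_0$, where

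$$\hat N=\begin{pmatrix}\beta&1\\ g_0+\psi-\beta^2-\beta'&-\beta\end{pmatrix}.$$

The terms independent of $\lambda$ give $\hat N=N+f_0(\hat G_1E-E\hat G_1)$, which is (2.10). The product $H=\hat G(\lambda)^{-1}\hat G(\mu)$ satisfies

$$H'=M_0(\lambda)H-HM_0(\mu)-(\lambda-\mu)f_0\,\hat G(\lambda)^{-1}E\hat G(\mu).$$

Insert the definition of $K_{ij}$ and cancel $\lambda-\mu$. By (2.8), the coefficient of $\lambda^{-i-1}\mu^{-j-1}$ is (2.9). ∎

We can now prove the main result of this section.

**Theorem 2.3.** *Let $G$ be a formal reduction near $\zeta_1$. Let $\gamma$ be a path from $\zeta_1$, of length $|\gamma|<R(\zeta_1)$, along which the comparison equation is transparent. Then the given equation is transparent along $\gamma$, and the $G_s$ continue meromorphically along $\gamma$. If $0<\sigma<R(\zeta_1)-|\gamma|$, then near each point of $\gamma$ there is a polynomial $q\not\equiv0$ such that all $qG_s$ are holomorphic and*

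$$\|qG_s\|\le C(2s)!\,\sigma^{-2s}. \tag{2.11}$$

*Proof.* Choose $|\gamma|<\ell<t<R_1<R(\zeta_1)$ with $t-\ell\ge\sigma$, and put $d_i=(2i)!\,t^{-2i}$.

*Step 1: two operators on $\ell^2(\mathbb N;\mathbb C^2)$.* By Lemma 2.1(a) and (2.8),

$$\|K_{ij}(\zeta_1)\|\le C(i+1)\frac{(2i+2j+2)!}{(2R_1)^{2i+2j}}\le C(i+j+1)^3\frac{(2i)!(2j)!}{R_1^{2i+2j}}.$$

Hence the block matrix $\mathbf K=(K_{ij}(\zeta_1)/(d_id_j))$ is a bounded operator.

Cover $\gamma$ by a finite chain of small discs. We may suppose that the comparison equation is transparent near the closure of each disc, and that each point there is reached from $\zeta_1$ by a path of length less than $\ell$. By Fuchs's theorem an apparent pole is a regular singularity, and its exponents do not depend on $\lambda$. So on each disc there is a polynomial $p\not\equiv0$ such that $pV^{\pm1}$ is holomorphic for all $\lambda$. By (2.7) and the maximum principle,

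$$\|pV_k\|+\|p\tilde V_k\|\le C\ell^{2k}/(2k)!. \tag{2.12}$$

Define $Q_{ij}$ by

$$V(\mu)^{-1}V(\lambda)=I+(\lambda-\mu)\sum_{i,j\ge0}Q_{ij}\mu^i\lambda^j.$$

Each $Q_{ij}$ is meromorphic on the discs and vanishes at $\zeta_1$. Differentiation gives $Q_{ij}'=f_0\tilde V_iEV_j$.

Let $\mathbf Q=(d_iQ_{ij}d_j)$. By (2.12) the sequences $(d_k\tilde V_k)$ and $(d_kV_k)$ are meromorphic functions with values in $\ell^2$. Thus $\mathbf Q'$ is meromorphic, and all its Laurent coefficients have finite rank. Its residues vanish, since its entries have meromorphic primitives. Therefore $\mathbf Q$ is a meromorphic family of compact operators whose principal parts have finite rank.

*Step 2: solution of (2.9).* The meromorphic Fredholm theorem [19, Theorem XIII.13] states that if $\mathbf F$ is such a family on a connected open set, and $I-\mathbf F$ is invertible at one point, then $(I-\mathbf F)^{-1}$ is meromorphic. Since $\mathbf Q(\zeta_1)=0$, we can apply it to each disc in turn. It follows that

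$$\mathbf L=\mathbf K(I-\mathbf Q\mathbf K)^{-1}$$

is meromorphic along the chain, and $\mathbf L'=\mathbf L\mathbf Q'\mathbf L$. Put $L_{ij}=d_i\mathbf L_{ij}d_j$ and

$$K^\sharp_{ij}=\sum_{k,l\ge0}V_kL_{i+k,j+l}\tilde V_l.$$

We have

$$\sum_{k\ge0}d_{i+k}\frac{\ell^{2k}}{(2k)!}\le \frac{(2i)!\,t}{(t-\ell)^{2i+1}}.$$

Thus, after multiplication by a polynomial that removes the poles of $V^{\pm1}$ and $\mathbf L$, the series for $K^\sharp_{ij}$ converges locally uniformly, and its sum is $O\{(2i)!(2j)!\sigma^{-2i-2j}\}$.

Now differentiate termwise, using

$$V_k'=NV_k+f_0EV_{k-1},\qquad \tilde V_l'=-\tilde V_lN-f_0\tilde V_{l-1}E,\qquad L_{ij}'=f_0\sum_{a,b}L_{ia}\tilde V_aEV_bL_{bj}.$$

This shows that $K^\sharp$ satisfies (2.9). Also $K^\sharp(\zeta_1)=K(\zeta_1)$, so $K^\sharp=K$ near $\zeta_1$ by the uniqueness principle. From (2.8) and (2.10) we conclude that $\psi$ and all $G_s$ continue meromorphically, and that (2.11) holds.

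*Step 3: the poles are apparent.* Take a small closed disc $\Delta$ about a point of $\gamma$, with no poles or zeros of $q$ on its boundary, and a boundary point $\zeta_2$. Renormalize $V$ so that $V(\zeta_2,\lambda)=I$. If $\Delta$ is small enough, (2.12) holds on $\Delta$ with some $\epsilon<\sigma$ in place of $\ell$. Write $G(\zeta_2,\lambda)^{-1}=\sum H_m\lambda^{-m}$, and for $n\in\mathbb Z$ put

$$Z_n=\sum_{s,m\ge0}G_s(\zeta)V_{n+s+m}(\zeta)H_m.$$

By (2.11) and Lemma 2.1(a), the series for $pqZ_n$ converges uniformly on $\Delta$. From (2.5),

$$Z_n'=(N+\psi E)Z_n+f_0EZ_{n-1},\qquad Z_n(\zeta_2)=\delta_{n0}I.$$

The same equations hold for the Taylor coefficients in $\lambda$ of the solution of $Y'=MY$, $Y(\zeta_2)=I$. Hence $Y=\sum_{n\ge0}Z_n\lambda^n$. This Taylor series converges uniformly along the boundary of $\Delta$, because $Y$ is entire in $\lambda$. By the maximum principle $pqY$ is holomorphic in $\Delta$ for every $\lambda$. ∎

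## 3. Error bounds with the exact rate

In this section $f_0=\zeta$ and $g_0=0$, and $D(r)$ denotes the disc $|\xi|\le r$ in the $\zeta$ plane. Three lemmas lead to the main result, Theorem 3.4.

A change of integration constants in (1.6) multiplies $G$ by a scalar series $1+O(\lambda^{-1})$. Since $\det G$ is independent of $\zeta$, exactly one choice gives $\det G=1$. We call this choice *normalized*. Olver's partial sums are

$$A^{[n]}=\sum_{s=0}^nA_s\lambda^{-s},\qquad B^{[n]}=\sum_{s=0}^{n-1}B_s\lambda^{-s}.$$

### 3.1. Upper bounds

Let $G$ be normalized. Write $\lambda=\kappa^3$, so that $|u|=|\kappa|^{3/2}$, and set

$$\omega=e^{2\pi i/3},\qquad c=\mathrm{Ai}'(0)/\mathrm{Ai}(0),\qquad S=\mathrm{diag}(1,\kappa).$$

The formal series $\tilde G(\kappa)=S^{-1}G(0,\kappa^3)S$ is $I+O(\kappa^{-2})$. Define a formal series $\hat m(\kappa)$ by requiring that $\tilde G\,(1,c)^T$ be proportional to $(1,\hat m)^T$. Replacing $\kappa$ by $\omega^j\kappa$ does not change $\lambda$, and so

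$$\tilde G(\kappa)\,(1,c\omega^j)^T\ \text{ is proportional to }\ \big(1,\omega^j\hat m(\omega^j\kappa)\big)^T\qquad(j=0,1,2). \tag{3.1}$$

Fix $0<\delta<\frac14$, and fix $r_1<\rho$ such that $\psi$ has no pole on the boundary of $D(r_1)$. Let $b_\alpha$ be the boundary point with argument $-\alpha$. Call $\alpha$ *admissible* if the segment $[0,b_\alpha]$ contains no pole; this excludes finitely many directions.

Let $W_\alpha$ be the solution of (1.3) having the same value and derivative at $b_\alpha$ as $\mathrm{Ai}(\kappa\zeta)$. Put

$$m_\alpha(\kappa)=\frac{W_\alpha'(0)}{\kappa W_\alpha(0)},\qquad \Sigma_\alpha=\{\kappa:|\arg\kappa-\alpha|<\delta,\ |\kappa|>\kappa_0\},$$

where $\kappa_0$ is large.

**Lemma 3.1.** *If $\alpha$ is admissible, $m_\alpha$ is holomorphic in $\Sigma_\alpha$ and $m_\alpha\sim\hat m$ there. If $\alpha'$ is also admissible and $|\alpha-\alpha'|<\delta$, then in $\Sigma_\alpha\cap\Sigma_{\alpha'}$*

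$$m_\alpha-m_{\alpha'}=O(e^{-\tau|u|}),\qquad \tau=2r_1\{\cos(\tfrac32\delta)-\delta\}. \tag{3.2}$$

*Proof.* Let $v=\mathrm{Ai}(\kappa\zeta)$ and $e(\zeta)=|\exp\{-\frac23(\kappa\zeta)^{3/2}\}|$. On $[0,b_\alpha]$ the function $e$ decreases, $|v|\le Ce$, and $|\mathrm{Bi}(\kappa\zeta)|\le C/e$.

By (1.6), the function $U_n=A^{[n]}v+\lambda^{-1}B^{[n]}v'$ satisfies

$$U_n''-(\lambda\zeta+\psi)U_n=h_n,\qquad h_n=\lambda^{-n}(A_n''-\psi A_n)v.$$

Let $U_n+\eta_n$ be the exact solution with the same data as $U_n$ at $b_\alpha$. Then

$$\eta_n(\zeta)=\frac\pi\kappa\int_\zeta^{b_\alpha}\{\mathrm{Ai}(\kappa\zeta)\mathrm{Bi}(\kappa t)-\mathrm{Bi}(\kappa\zeta)\mathrm{Ai}(\kappa t)\}(\psi\eta_n-h_n)(t)\,dt.$$

The expression in braces is $O\{e(\zeta)/e(t)\}$. Hence for each fixed $n$ and large $\kappa$ we obtain $\eta_n=O(\kappa^{-1}\lambda^{-n})e(\zeta)$, and then $\eta_n'(0)=O(\lambda^{-n})$.

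In particular $W_\alpha=U_0+\eta_0$ and $U_n+\eta_n$ both tend to $\mathrm{Ai}(0)$ at the origin. Their Wronskian, evaluated at $b_\alpha$, is exponentially small. So their logarithmic derivatives at the origin differ by an exponentially small amount. As $n$ is arbitrary, $m_\alpha\sim\hat m$.

For (3.2) we evaluate the Wronskian of $W_\alpha$ and $W_{\alpha'}$ at $b_{\alpha'}$. Solutions are single-valued in $D(r_1)$, so $W_\alpha$ may be carried there along the boundary arc from $b_\alpha$. This arc has length less than $\frac32r_1\delta$. The data of the two solutions at their own end points are at most a power of $|\kappa|$ times $\exp\{-r_1|u|\cos(\frac32\delta)\}$. Now apply Lemma 2.1(b) to (1.3), and divide by $\kappa W_\alpha(0)W_{\alpha'}(0)$. ∎

**Lemma 3.2.** *Let $0<r<\rho$, let $\psi$ be holomorphic on $D(r)$, and let $0<\sigma<2(\rho-r)$. For every sufficiently large complex $u$, equation (2.4) has an exact solution $\mathcal G$ such that, on $D(r)$ and for all $n\ge1$,*

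$$\Big\|\mathcal G-\sum_{s=0}^{n-1}G_s\lambda^{-s}\Big\|\le\frac{C\,\Gamma(2n)}{(\sigma|u|)^{2n}},\qquad \|G_n\|\le\frac{C\,\Gamma(2n)}{\sigma^{2n}}. \tag{3.3}$$

*Proof.* Choose $r_1$ and $\delta$ so that $\tau-2r>\sigma$. Take a finite, cyclically ordered set of admissible directions $\alpha_p$ which is invariant under rotation by $2\pi/3$ and has gaps less than $\delta$.

For $(x_0,x_1,x_2)$ near $(c,c\omega,c\omega^2)$ there is a unique matrix $\Psi(x_0,x_1,x_2)\in SL_2(\mathbb C)$ near $I$ which sends the line through $(1,c\omega^j)^T$ to the line through $(1,x_j)^T$ for each $j$. It depends holomorphically on the $x_j$. For $\kappa\in\Sigma_{\alpha_p}$ put

$$T_p=S\,\Psi(x_0,x_1,x_2)\,S^{-1},\qquad x_j=\omega^jm_{\alpha_p+2\pi j/3}(\omega^j\kappa).$$

Lemma 3.1, (3.1) and $\det\tilde G=1$ show that $T_p\sim G(0,\lambda)$, and that $T_{p+1}-T_p=O(\kappa e^{-\tau|u|})$.

Let $Y$ and $V$ be the fundamental matrices of the two equations which equal $I$ at $\zeta=0$. Then $\mathcal G_p=YT_pV^{-1}$ solves (2.4). By (2.7),

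$$\Delta_p:=\mathcal G_{p+1}-\mathcal G_p=O(e^{-\sigma|u|})\qquad(\alpha_p\le\arg\kappa\le\alpha_{p+1}),$$

uniformly on a neighbourhood of $D(r)$.

Choose $\phi_p\in(\alpha_p,\alpha_{p+1})$ and $\kappa_1>\kappa_0$, and form the Cauchy–Heine integral

$$H(\zeta,\kappa)=\frac1{2\pi i}\sum_p\int_{\kappa_1e^{i\phi_p}}^{\infty e^{i\phi_p}}\frac{\Delta_p(\zeta,x)}{x-\kappa}\,dx.$$

Its jump across the $p$th ray is $\Delta_p$. Hence the function $F$ which equals $\mathcal G_p-H$ for $\phi_{p-1}<\arg\kappa<\phi_p$ is holomorphic in $|\kappa|>\kappa_1$.

Let $\kappa$ lie in this sector, with $|\kappa|\ge4\kappa_1$. Swing the two adjacent rays to the directions $\alpha_{p-1}$ and $\alpha_{p+1}$, adding arcs of $|x|=\kappa_1$. Then $|x-\kappa|\ge|\kappa|/C$ on all the paths. Insert

$$\frac1{x-\kappa}=-\sum_{j=1}^{J-1}\frac{x^{j-1}}{\kappa^j}+\frac{(x/\kappa)^{J-1}}{x-\kappa}.$$

This gives an expansion of $H$ in powers of $\kappa^{-1}$, with remainder at most

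$$C|\kappa|^{-J}\Big\{\kappa_1^J+\int_0^\infty e^{-\sigma t^{3/2}}t^{J-1}dt\Big\}\le C|\kappa|^{-J}\,\Gamma(\tfrac23J)\,\sigma^{-2J/3}\qquad(J\ge1). \tag{3.4}$$

By (2.4), each $\zeta$-derivative of $\mathcal G_p$ at $\zeta=0$ is obtained from $T_p$ by a linear operation that is polynomial in $\lambda$. The same operation produces the corresponding derivative of $G$ from $G(0,\lambda)$. So each such derivative of $\mathcal G_p$ is asymptotic to that of $G$, and in particular is bounded.

The derivatives of $H$ at $\zeta=0$ are also bounded, and therefore so are those of $F$. By the identity theorem in $\zeta$, the Laurent series of $F$ in $\kappa$ contains no positive powers. Its tail from the term in $\kappa^{-J}$ onwards is $O\{(2\kappa_1/|\kappa|)^J\}$.

Thus $\mathcal G_p=F+H$ has an expansion on $D(r)$ with remainder bounded by the right side of (3.4). Its coefficients have the same Taylor series at $\zeta=0$ as those of $G$, so the expansion is $G$. Taking $J=3n$ gives the first bound in (3.3). Multiplying by $|\lambda|^n$ and letting $\kappa\to\infty$ gives the second. ∎

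### 3.2. Lower bounds

**Lemma 3.3.** *Let $r>0$, let $\psi$ be holomorphic on $D(r)$, and let the integration constants be arbitrary. If $|B_s|\le C(2s)!\sigma^{-2s}$ on $D(r)$ for all $s$, then $\rho\ge r+\frac12\sigma$.*

*Proof.* We may assume $\psi\not\equiv0$. Let $0<r'<r$. By Cauchy's inequalities, each fixed derivative of $B_s$ is $O\{(2s)!\sigma^{-2s}\}$ on $D(r')$. The second relation in (1.6) gives the same estimate for $A_s'$ and $A_s''$. The first relation then gives it for $A_s$ at a point where $\psi\ne0$, and hence throughout $D(r')$.

By (2.3), $R(\zeta)\ge\frac12\sigma$ on $D(r')$. Apply Theorem 2.3 to the radial segments that start on the boundary of $D(r')$. It shows that (1.3) is transparent in $|\xi|<r'+\frac12\sigma$. Now let $r'\to r$. ∎

As in [5, 12], we measure the error through the coefficient functions. For given $u\ne0$ define

$$\varepsilon_n(u,r)=\inf\ \max_{D(r)}\big\{|A-A^{[n]}|+|B-B^{[n]}|\big\},$$

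where the infimum is over all exact solutions $(A,B)$ of (2.2) which are holomorphic on $D(r)$. A lower bound for $\varepsilon_n$ therefore holds whichever exact solutions one sets out to approximate.

**Theorem 3.4.** *Let $0<r<\rho$, and let $\psi$ be holomorphic on $D(r)$.*

(i) *For the normalized expansion, (1.7) holds and $R(0)=\rho$.*

(ii) *For the normalized expansion and each $0<\sigma<2(\rho-r)$, there are constants $C$ and $u_0$ such that*

$$\varepsilon_n(u,r)\le\frac{C\,(2n)!}{(\sigma|u|)^{2n}}\qquad(n\ge1,\ |u|\ge u_0). \tag{3.5}$$

*One pair $(A,B)$ achieves this for all $n$.*

(iii) *For any integration constants and each $\sigma>2(\rho-r)$, there are infinitely many $n$ such that*

$$\varepsilon_n(u,r)\ge\frac{(2n)!}{(\sigma|u|)^{2n}}\ge e^{-\sigma|u|}\qquad\text{for every }u\ne0. \tag{3.6}$$

*Proof.* Lemmas 3.2 and 3.3 give the two inequalities in (1.7). Letting $r\to0$ in Lemma 3.2 gives $R(0)\ge\rho$, and Theorem 2.3 gives $R(0)\le\rho$.

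For (ii), read $A$ and $\lambda^{-1}B$ from the first row of $\mathcal G$. Then use (3.3) with $n+1$ in place of $n$ and a slightly larger $\sigma$.

For (iii), choose $r'<r$ with $\sigma>2(\rho-r')$. If $(A,B)$ is exact, the errors $a=A-A^{[n]}$ and $b=B-B^{[n]}$ satisfy

$$a''+2\zeta b'+b-\psi a=\lambda^{-n}k_n,\qquad k_n=2\zeta B_n'+B_n.$$

Also $B_n(\zeta)=\frac12\int_0^1t^{-1/2}k_n(t\zeta)\,dt$. Cauchy's inequalities now give

$$\max_{D(r')}|B_n|\le C|u|^{2n}\varepsilon_n(u,r)\qquad(n\ge0,\ u\ne0).$$

Suppose that for every large $n$ the first inequality in (3.6) failed for some $u$. Then $|B_n|\le C(2n)!\sigma^{-2n}$ on $D(r')$. Lemma 3.3 would give $\rho\ge r'+\frac12\sigma$, a contradiction. The second inequality follows from $x^{2n}/(2n)!\le e^x$. ∎

*Remark 1.* Taking $n=\lfloor\frac12\sigma|u|\rfloor$ in (3.5) gives an error $O(|u|^{1/2}e^{-\sigma|u|})$ for every $\sigma<2(\rho-r)$. By (3.6), no truncation rule $n(u)$ that takes all large integer values can give an exponent greater than $2(\rho-r)$. We do not claim (3.6) for all large $n$, and we have not made the constant $C$ in (3.5) explicit.

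## 4. Equations with algebraic coefficients

### 4.1. Arbitrary comparison equations

Let $f\not\equiv0$ and $g$ be algebraic functions of $z$, and let $f_0\not\equiv0$ and $g_0$ be algebraic functions of $\zeta$. A Liouville transformation is a local conformal map $\zeta(z)$ with $f_0(\zeta)(d\zeta/dz)^2=f(z)$. With $W=(d\zeta/dz)^{1/2}w$, it takes (1.1) into the second equation of (2.1).

In the variable $\xi=\int f^{1/2}dz=\int f_0^{1/2}d\zeta$, the functions $f_0^{1/4}v$ and $f_0^{1/4}W$ satisfy respectively

$$d^2y/d\xi^2=(\lambda+\Phi_j)y\qquad(j=0,1). \tag{4.1}$$

Here $\Phi_1=\Phi$ is given by (1.4), and $\Phi_0$ is formed in the same way from $f_0$ and $g_0$. We regard both as holomorphic germs at a base point of the $\xi$ plane. The following is what we mean by the presence of a genuine transition point.

**Hypothesis 4.1.** *At least one of the equations (4.1) fails to be transparent along some path in the $\xi$ plane.*

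This holds if $f$ has a zero of order $m\ge1$ at which $g$ is analytic, for then one solution behaves like $(\xi-\xi_*)^{m/(2m+4)}$. It holds for the Airy comparison equation for the same reason. It also holds for the Bessel comparison equation, $\Phi_0=(\nu^2-\frac14)\xi^{-2}$, unless $\nu-\frac12$ is an integer.

**Lemma 4.2.** *Assume Hypothesis 4.1. If the two equations (4.1) are transparent along exactly the same paths from the base point, then $\zeta(z)$ is algebraic.*

*Proof.* Neither $\Phi_j$ is constant, since an equation with constant $\Phi_j$ is transparent along every path. Both $\Phi_j$ and $\dot\Phi_j=d\Phi_j/d\xi$ are algebraic functions of one variable, $z$ or $\zeta$. So $\mathbb C(\Phi_j,\dot\Phi_j)$ is the function field of a compact Riemann surface $X_j$. This surface carries the meromorphic differential $\theta_j=d\Phi_j/\dot\Phi_j$.

Let $X_j^\circ$ be the set of points where $\theta_j$ is finite and nonzero and where, in the local coordinate $\int\theta_j$, equation (4.1) is transparent. Its complement is finite.

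Any meromorphic continuation of $\Phi_j$ in the $\xi$ plane defines a holomorphic map into $X_j$ which pulls $\theta_j$ back to $d\xi$. Such a map avoids the zeros and poles of $\theta_j$. Consequently equation $j$ is transparent along a path if and only if the path lifts to $X_j^\circ$, with $\theta_j=d\xi$ along the lift.

By assumption the same paths lift to $X_0^\circ$ and $X_1^\circ$. A homotopy of paths in one surface therefore projects to a homotopy in the $\xi$ plane all of whose paths lift to the other. By the homotopy lifting theorem [14, Theorem 4.10], the two universal covers can be identified with one surface $\mathcal S$, in a way that preserves $d\xi$. Let $\mathcal A$ be the group of automorphisms of $\mathcal S$ that preserve $d\xi$. It contains the two deck groups $\Gamma_0$ and $\Gamma_1$.

Consider the maximal integral curves of $\partial/\partial\xi$, in real time, which exist for only a finite time in the backward direction. On $X_j^\circ$ such a curve issues from a point of the finite complement. This point is not a pole of $\theta_j$, because poles are infinitely far away in the metric $|\theta_j|$. Exactly $k+1$ such curves issue from an omitted point at which $\theta_j$ has order $k\ge0$. So there are finitely many of these curves on $X_j^\circ$. There is at least one, since some path of finite length fails to lift.

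Let $\mathcal T$ be the set of such curves on $\mathcal S$. It is nonempty, and each $\Gamma_j$ has finitely many orbits on it. The group $\mathcal A$ acts freely on $\mathcal T$: an automorphism which preserves one of the curves preserves the time elapsed from its start, so it fixes the curve pointwise and is the identity. It follows that each $\Gamma_j$ has finite index in $\mathcal A$.

Thus $\mathcal S/(\Gamma_0\cap\Gamma_1)$ is a finite covering of both $X_0^\circ$ and $X_1^\circ$. By adding finitely many points it becomes a compact Riemann surface, to which both covering maps extend [14, §8]. The functions $\Phi_0$ and $\Phi_1$ are meromorphic on this surface, so they are algebraically dependent. Finally, $\zeta$ is algebraic over $\mathbb C(\Phi_0)$, and $\Phi_1$ is algebraic over $\mathbb C(z)$. ∎

**Theorem 4.3.** *Let $f,g,f_0,g_0$ be algebraic and assume Hypothesis 4.1. If the Liouville transformation $\zeta(z)$ is transcendental, then every formal reduction diverges factorially at every point at which it is defined.*

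*Proof.* Suppose that $R(\zeta_1)=\infty$. By (2.11) and the maximum principle, $R=\infty$ at all nearby points. We may therefore assume that $f_0(\zeta_1)\ne0$.

Passing to the variable $\xi$ conjugates $G$ by a lower triangular matrix independent of $\lambda$. The result is a formal reduction for the pair (4.1), again with $R=\infty$ at the base point. By Lemma 2.1(a) the same is true of its inverse. Theorem 2.3, applied to both, shows that the two equations (4.1) are transparent along the same paths. By Lemma 4.2, $\zeta(z)$ is algebraic. ∎

*Remark 2.* Hypothesis 4.1 cannot be dropped. For $f=z^{-2}$ and $g=-\frac14z^{-2}$, the map $\zeta=\ln z$ reduces (1.1) exactly to $v''=u^2v$. The theorem does not cover comparison equations whose parameters are themselves series in $u^{-2}$, such as are used for two coalescing turning points.

### 4.2. Convergent Airy expansions

We return to (1.3) and (1.5). Convergence of $G(\zeta_1,\lambda)$ means convergence of the coefficient series in the expansions of both $W$ and $W'$ at $\zeta_1$.

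**Theorem 4.4.** *Let $f$ and $g$ be algebraic. Then $\rho<\infty$ unless $\zeta(z)$ is algebraic and $\psi$ is a rational function with only apparent poles. Moreover, the following statements are equivalent.*

(a) *For some choice of integration constants, $G(\zeta_1,u^2)$ converges at some point $\zeta_1$ for some $u\neq0$.*

(b) *The function $\psi$ is rational, its poles are apparent, and $\psi=O(\zeta)$ as $\zeta\to\infty$.*

(c) *There are constants $a,b$ and rational functions $P_s,Q_s$, holomorphic at $0$, with the following property. If $\mu=u^2+a\ne0$ and $y$ is any solution of $y''=(\mu\zeta+b)y$, then (1.3) has the exact solution*

$$W=\Big\{1+\sum_{s=1}^n\frac{P_s(\zeta)}{\mu^s}\Big\}y+\sum_{s=1}^n\frac{Q_s(\zeta)}{\mu^s}\,y'. \tag{4.2}$$

*When these hold, the integration constants can be chosen so that (1.5) converges for all $|u|^2>|a|$, at every point other than the poles of $\psi$.*

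*Proof.* If $\rho=\infty$, Theorem 3.4 gives $R(0)=\infty$ for the normalized expansion, and then $\zeta(z)$ is algebraic by Theorem 4.3. By (1.4), $\psi$ is an algebraic function of $\zeta$. Being meromorphic in the plane, it is rational. This proves the first assertion.

*(a) implies (b).* We have $R(\zeta_1)=\infty$. Theorem 2.3 gives $\rho=\infty$, so $\psi$ is rational with only apparent poles.

Let $G(\zeta_1,\lambda)$ converge for $|\lambda|>\Lambda$. Let $Y$ and $V$ be the fundamental matrices which equal $I$ at $\zeta_1$. The Laurent coefficients in $\lambda$ of $YG(\zeta_1,\lambda)V^{-1}$ satisfy (2.5), with the same initial values as the $G_s$. Hence

$$G(\zeta,\lambda)=Y(\zeta,\lambda)\,G(\zeta_1,\lambda)\,V(\zeta,\lambda)^{-1}\qquad(|\lambda|>\Lambda). \tag{4.3}$$

In particular the $G_s$ are single-valued, and the series converges at every point that is not a pole of $\psi$.

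Suppose that $\psi\sim c_0\zeta^d$ at infinity, with $c_0\neq0$ and $d\ge2$. Fix $\Lambda_1>\Lambda$. For $|\lambda|=\Lambda_1$ and large $|\zeta|=t$, Gronwall's inequality applied to $t^{d/2}|W|+|W'|$ bounds $Y$ by $\exp(Ct^{d/2+1})$. The same bound holds for $V^{-1}$. So (4.3) gives

$$|A_s(\zeta)|\le\Lambda_1^s\exp(Ct^{d/2+1})\qquad(|\zeta|=t).$$

On the other hand, inserting Laurent series at infinity in (1.6) gives, by induction,

$$A_s\sim\frac{c_1^{2s}\zeta^{(2d+1)s}}{(2s)!},\qquad B_s\sim\frac{c_1^{2s+1}\zeta^{(2d+1)s+d}}{(2s+1)!},\qquad c_1=\frac{c_0}{2d+1}.$$

Apply Cauchy's inequality to the leading Laurent coefficient of $A_s$, divide by $(2\Lambda_1)^s$, and sum over $s$. This yields

$$\cosh\{|c_1|(2\Lambda_1)^{-1/2}t^{d+1/2}\}\le2\exp(Ct^{d/2+1}),$$

which is impossible for large $t$ when $d\ge2$.

*(b) implies (c).* Write $\psi=a\zeta+b+\chi$, where $\chi=O(\zeta^{-1})$ at infinity. With $\mu$ as the parameter, (1.3) becomes $W''=(\mu\zeta+b+\chi)W$, and this equation also has $\rho=\infty$. By Theorems 3.4 and 2.3, its normalized reduction $G^{(1)}$ has coefficients that are meromorphic in the plane, with poles of orders bounded independently of $s$. By (1.6), these poles lie among those of $\chi$.

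The normalized reduction $G^{(2)}$ of $y''=(\mu\zeta+b)y$ has polynomial coefficients. Hence $G^{(1)}(G^{(2)})^{-1}$ is a formal reduction with $y''=(\mu\zeta+b)y$ as comparison equation, and its coefficients again have poles of bounded order. Denote its first row by $(\sum A_s\mu^{-s},\sum B_s\mu^{-s-1})$. From (2.2), with $B_{-1}=0$,

$$2\zeta B_s'+B_s=\chi A_s-A_s''-2bB_{s-1}',\qquad 2A_{s+1}'=\chi B_s-B_s''. \tag{4.4}$$

Comparing Laurent series at infinity shows by induction that $A_s=O(1)$ and $B_s=O(\zeta^{-1})$. All the pairs $(A_s,B_{s-1})$ therefore lie in one finite-dimensional space of pairs of rational functions.

It follows that for some $n\ge1$ the $n$th pair is a linear combination of the earlier ones. After multiplying the series by a suitable polynomial $1+e_1\mu^{-1}+\dots+e_n\mu^{-n}$, we may assume that $A_n=B_{n-1}=0$. Then (4.4) remains true when all later coefficients are replaced by zero. This gives (4.2).

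*(c) implies (a).* Put

$$h=(1+a/\lambda)^{1/3}(\zeta+b/\mu)-\zeta.$$

If $v''=\lambda\zeta v$, then $y(\zeta)=v(\zeta+h)$ solves $y''=(\mu\zeta+b)y$. As a function of $t$, $v(\zeta+th)$ solves a linear equation with coefficient $\lambda h^2(\zeta+th)$, and has initial data $v(\zeta)$ and $hv'(\zeta)$. Both $h$ and $\lambda h^2$ are holomorphic for $|\lambda|>|a|$ and vanish at $\lambda=\infty$. Consequently

$$y=a_1v+a_2v',\qquad a_1=1+O(\lambda^{-1}),\qquad a_2=O(\lambda^{-1}),$$

where $a_1$ and $a_2$ are entire in $\zeta$, and holomorphic for $|\lambda|>|a|$ and at infinity.

Substitution in (4.2) gives $W=Av+\lambda^{-1}Bv'$, where $A$ and $B$ are holomorphic in the same range of $\lambda$, and $A=1$ at $\lambda=\infty$. Their Taylor coefficients in $\lambda^{-1}$ satisfy (1.6). This proves (a), and together with (4.3) it proves the last assertion. ∎

## 5. Bessel functions of large order and other examples

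In the usual applications $\rho$ can be read off from $f$. Suppose that $f$ and $g$ are rational, and that their poles and the point $z=\infty$ are infinitely far away in the metric $|f|^{1/2}|dz|$. The function $z(\zeta)$ then continues along each ray from $\zeta=0$ until it reaches a zero of $f$, and at that point transparency fails. Hence $\rho$ is the infimum of

$$\Big|\int_{z_0}^{z_1}f^{1/2}(t)\,dt\Big|$$

over the arcs, with $\arg\xi$ constant, that lead from $z_0$ to a zero $z_1$ of $f$. A return to $z_0$ is allowed. No integral representation of the solutions is needed.

For the Bessel functions $z^{1/2}J_\nu(\nu z)$ and $z^{1/2}H^{(1,2)}_\nu(\nu z)$ treated in [12], we have $u=\nu$, $f=(1-z^2)/z^2$, $g=-1/(4z^2)$, and

$$\xi=\ln\frac{1+(1-z^2)^{1/2}}z-(1-z^2)^{1/2}.$$

All values of $\xi$ at $z=\pm1$ are integer multiples of $\pi i$. The arc from $1$ to $-1$ on which $\xi$ is imaginary has length $\pi$. So $\rho=\pi$, and the best exponent on $|\xi|\le r$ is $2(\pi-r)$, in the sense of Remark 1. For Weber's equation, with $f=z^2-1$ and $g=0$, the same argument gives $\rho=\frac12\pi$.

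Theorem 4.3 also covers Olver's expansions of Legendre functions of large degree and fixed order $m$ in terms of Bessel functions [18, Chap. 12]. There $\xi=\operatorname{arccosh}z$ is transcendental. Unless $m-\frac12$ is an integer, the expansions of a solution and its derivative, taken together, diverge factorially at every ordinary point, for every choice of integration constants.

A pole of $\psi$ need not limit the accuracy at all. For $p\ne0$ let

$$\psi=\frac1{4p^2}+\frac1{p(\zeta-p)}+\frac2{(\zeta-p)^2}.$$

Then (4.4) terminates, and (1.3) is solved by

$$W=\Big\{1+\frac1{2p^2u^2(\zeta-p)}\Big\}y-\frac{y'}{pu^2(\zeta-p)},\qquad y''=\Big(u^2\zeta+\frac1{4p^2}\Big)y.$$

Thus (1.5) converges for all $u\ne0$, with suitable constants.

The choice $\psi=\zeta^2$ illustrates the intermediate case. Here $\rho=\infty$, so the normalized expansion is more accurate than $e^{-\sigma|u|}$ for every $\sigma$. Nevertheless it diverges, by Theorem 4.4.

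Finally, Theorem 4.4 does need algebraic coefficients. Let

$$\vartheta=\mathrm{Ai}(\zeta),\qquad \tau=1+\int_0^\zeta t\,\mathrm{Ai}^2(t)\,dt,\qquad \psi=-2(\ln\tau)''+\zeta^{-1}(\ln\tau)'.$$

Direct substitution verifies the Darboux formula

$$W=v-\frac{\vartheta(\vartheta v'-\vartheta'v)}{(u^2-1)\tau},$$

whose expansion converges for $|u|>1$. The entire function $\tau$ has order $\frac32$ and hence infinitely many zeros, so this $\psi$ is not rational.

## Appendix A. Proof of Lemma 2.1

(a) We may assume that the leading term is $I$. Let $\beta_s$ be the norm of the $s$th coefficient of the inverse, divided by $(2s)!\sigma^{-2s}$. The recursion for the inverse gives

$$\beta_s\le C\sum_{k=1}^s\binom{2s}{2k}^{-1}\beta_{s-k}\le C+\frac Cs\max_{j<s}\beta_j,$$

because $\binom{2s}{2k}\ge s(2s-1)$ for $1\le k\le s-1$. Hence the $\beta_s$ are bounded.

(b) Put $\varphi=(|f_0|^2+\epsilon)^{1/4}$, with $\epsilon>0$ so small that $\int\varphi\,|d\zeta|<\ell'<\ell$ along the path. For $|u|\ge1$ and any solution $v$, let $\mathcal N=|u|\varphi|v|+|v'|$. Its rate of increase with respect to Euclidean arc length is at most $(|u|\varphi+C)\mathcal N$. Therefore $\|V\|\le C(1+|u|)e^{\ell'|u|}$.

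The same bound holds for $V^{-1}$, since $\det V=1$. It holds uniformly for nearby end points, as we see by appending a short segment to the path. Cauchy's inequality on the circle $|u|=2k/\ell'$, together with Stirling's formula, gives the bounds for $V_k$ and $\tilde V_k$. The strict inequality $\ell'<\ell$ absorbs the powers of $|u|$ and of $k$. ∎
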